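\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ff}{\mathrm{ff}}
\newcommand{\rf}{\mathrm{rf}}
\newcommand{\lf}{\mathrm{lf}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\wx}{\widetilde{x}}
\newcommand{\wy}{\widetilde{y}}
\newcommand{\wz}{\widetilde{z}}
\newcommand{\tp}{\widetilde{p}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\Mh}{\mathscr{M}^2_h}
\newcommand{\DF}{\Delta_{\mathscr{F}}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
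\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Cie}{\mathscr{C}_{\mathrm{ie}}}

\begin{document}

\title[The biharmonic heat kernel without a parametrix]
{The biharmonic heat kernel on edge manifolds without a parametrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of Vertman's theorem that the
biharmonic heat kernel of a manifold with incomplete edge singularities is
polyhomogeneous on a blowup of the heat space. One energy estimate gives the
asymptotics at the front face and the temporal faces, and a Mellin transform
gives those at the side faces. We show that logarithms have to be admitted at
the side faces in resonant cases. As consequences we obtain mapping properties
of the heat operator, with the sharp power of time, and short time existence
for semi-linear equations.
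\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we give a direct proof of the main theorem of Vertman
\cite{Ver}. The theorem concerns the Friedrichs Laplacian $\DF$ of a compact
manifold with an incomplete edge singularity. It gives the complete
asymptotics of the kernel of $e^{-t\DF^2}$ at all boundary faces of a blown-up
heat space. Its motivation comes from fourth order parabolic equations on
singular spaces, compare Roidos and Schrohe \cite{RoSc}.
\medskip

The proof in \cite{Ver}, the only one known to us, is a parametrix
construction in the style of Melrose \cite{Mel}. The kernel of a model edge is
computed with Bessel functions, transplanted to the manifold, and corrected at
two boundary faces. The remaining error is removed by the iteration of Mazzeo
and Vertman \cite{MaVe}, which rests on the composition theorem of their heat
calculus. Finally, the result is identified with the heat kernel by means of
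asymptotic expansions in the maximal domain of the Laplacian.
\medskip

We need none of these steps. We start from the kernel given by the spectral
theorem and differentiate it. Up to the factor $t^{-\dim M/4}$, it is the
kernel at time one for the rescaled metric $t^{-1/2}g$. Its derivatives are
therefore controlled by Lie derivatives of that metric, and these can be read
off in the projective coordinates of the heat space. The tools are the
Lax--Milgram lemma, the Sobolev inequality on a cube and, at the side faces,
Mellin inversion. No result from analysis on singular spaces is assumed.
\medskip

The ingredients have a history. Estimating a rescaled kernel through
commutators and parameter derivatives of the resolvent is the technique of
Bismut and Lebeau \cite[\S 11]{BiLe} and of Dai, Liu and Ma
\cite[\S 3]{DLM}, which is the closest precedent for our argument. The
exponential weights are due to Combes and Thomas \cite{CoTh}, and are combined
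with commutators by Kordyukov, Ma and Marinescu \cite{KMM}. For a rescaling
approach to hypoelliptic heat kernels see Colin de Verdi\`ere, Hillairet and
Tr\'elat \cite{CHT}. The Mellin argument goes back to Kondrat'ev \cite{Kon},
and to Mazzeo \cite{Maz} for edges. We add two observations. First, the
commutator argument needs only the quadratic form of the Laplacian, so an edge
does not disturb it. Second, the transfer to a model space used in \cite{DLM}
and \cite{CHT} can be avoided by cutting off the vector fields and leaving the
operator unchanged.
\medskip

Two statements of \cite{Ver} need a correction. The expansion at the side faces
is displayed there without logarithms. We prove it in that form if no two
non-negative indicial roots differ by an integer $\geq 2$. Otherwise logarithms
can occur in the higher order coefficients, as Example \ref{logs} shows.
Moreover, the weight $t^{-1/4}$ in the mapping properties has to be
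$t^{-1/2}$.
\medskip

The theorem is stated in \S\ref{prelim} and proved in \S\ref{proof}.
The last two sections contain consequences.

\section{Preliminaries and the main result}\label{prelim}

\subsection{Incomplete edge metrics}

Let $\wM$ be a compact connected manifold of dimension $m$ with interior $M$.
Its boundary is the total space of a fibration $\phi:\partial M\to B$ with
closed fibre $F$ of dimension $f\geq 1$. In a collar we use coordinates
$(x,y,z)$, where $x$ defines the boundary, $y$ is lifted from $B$, and $z$
gives coordinates on the fibres. We extend $x$ to a positive function on $M$.
Let $g$ be a metric on $M$ which in the collar has the form
\[
g=g_0+h,\qquad g_0=dx^2+x^2g^F+\phi^*g^B .
\]
Here $g^B$ is a metric on $B$, and the symmetric tensor $g^F$ on $\partial M$
induces a metric on every fibre. We assume throughout that
\begin{enumerate}
\item[(i)] $\phi$ is a Riemannian submersion for $g^F+\phi^*g^B$ and $g^B$;
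\item[(ii)] the spectrum of the fibre Laplacian $\Delta_{F,y}$ is independent
of $y\in B$;
\item[(iii)] $h$ is smooth up to the boundary and $|h|_{g_0}=O(x^2)$.
\end{enumerate}
The \emph{admissible} metrics of \cite{Ver}, where smoothness of $h$ is
implicit, satisfy in addition $\lambda_0>f$ for the first positive eigenvalue
$\lambda_0$ of $\Delta_{F,y}$. We do not need this for the main theorem.
\medskip

In the coframe $dx,dy,x\,dz$ the metric is smooth and positive definite up to
$x=0$. Its Laplacian satisfies
\begin{equation}\label{laplace}
\begin{gathered}
x^2\Delta=I_y(x\partial_x)+x^2Q,\qquad
I_y(\zeta)=\Delta_{F,y}-\zeta(\zeta+f-1),\\
Q=-\sum (g^B)^{ij}(y)\,\partial_{y_i}\partial_{y_j}+Q'.
\end{gathered}
\end{equation}
Here $Q'$ is a smooth combination of products of at most two of the fields
$x\partial_x$, $x\partial_y$, $\partial_z$, $\partial_y$, with $\partial_y$
used at most once. Indeed, by (i) this holds for $g_0$, with $Q$ the horizontal
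Laplacian of $\partial M$. By (iii), $\Delta_g-\Delta_{g_0}$ is a second order
operator in $x\partial_x,x\partial_y,\partial_z$ with smooth coefficients. Put
\[
E=\{\gamma\geq 0\mid \gamma(\gamma+f-1)\in\operatorname{Spec}\Delta_{F,y}\}.
\]
For $\gamma\in E$ let $\Pi_\gamma$ be the projection onto the corresponding
eigenspace of $\Delta_{F,y}$. By (ii) it depends smoothly on $y$.
\medskip

Let $\cH^1$ be the closure of $C^\infty_0(M)$ in the norm
$\|v\|_1=(\|v\|^2+\|dv\|^2)^{1/2}$. The Friedrichs extension $\DF$ is the
self-adjoint operator of the form $\|dv\|^2$ on $\cH^1$. We write
$H(t,p,\tp)$ for the kernel of $e^{-t\DF^2}$.

\subsection{The heat space}

Put $\rho=t^{1/4}$. The heat space $\Mh$ arises from
$[0,\infty)_\rho\times\wM^2$ by blowing up first
$\{\rho=x=\wx=0,\ y=\wy\}$ and then the lift of $\{\rho=0,\ p=\tp\}$. The new
faces are the front face $\ff$ and the temporal diagonal $\td$. The lifts of
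$\{x=0\}$, $\{\wx=0\}$ and $\{\rho=0\}$ are called $\rf$, $\lf$ and $\tf$. We
write $\beta$ for the blowdown map and choose defining functions with
$\rho=\rho_\ff\rho_\td\rho_\tf$. The following charts cover $\Mh$.
\begin{enumerate}
\item[(a)] Away from $\ff\cup\td$: the variables $\rho,p,\tp$.
\item[(b)] Near $\ff$, away from $\td$: the variables $\rho,\wy,z,\wz$ and
\[
\omega=(\xi,\widetilde{\xi},u)=\rho^{-1}(x,\ \wx,\ y-\wy).
\]
\item[(c)] Near $\td$, away from $\ff$: the variables $\rho,\tp$ and
$\omega=\rho^{-1}(p-\tp)$.
\item[(d)] Near $\ff\cap\td$: the variables $\eta=\rho/\wx$, $\wx,\wy,\wz$ and
\[
\omega=\rho^{-1}\bigl(x-\wx,\ y-\wy,\ \wx(z-\wz)\bigr).
\]
\end{enumerate}
In (b)--(d) the face $\tf$ lies at $|\omega|=\infty$, and $\rho_\tf$ is
comparable to $(1+|\omega|)^{-1}$.
\medskip

As defining function of $\rf$ we use $s=x/r$, where $r$ is a local defining
function of $\ff$ depending only on $(\rho,y,\tp)$. The choices in \cite{Ver}
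are $r=\rho$ and $r=\wx$. Away from $\ff$ we take $r=1$.
\medskip

A function is \emph{polyhomogeneous} if at each face it has an asymptotic
expansion in powers of the defining function and of its logarithm. The
expansions are required to be of product type at the corners and to persist
under vector fields tangent to the boundary. We say that the function has
\emph{order} $a$ at $\ff$ if its expansion there contains only the powers
$\rho_\ff^{a+j}$, $j\in\N_0$, and likewise at $\td$.

\subsection{Statement of the theorem}

The following is the first theorem of \cite[\S 2.5]{Ver}, with the logarithms
made explicit.

\begin{thm}\label{main}
Let $g$ satisfy \textup{(i)--(iii)}. Then $\beta^*H$ is polyhomogeneous on
$\Mh$. It has order $-m$ at $\ff$ and $\td$, it vanishes to infinite order at
$\tf$, and its exponents at $\rf$ and $\lf$ lie in $E+\N_0$. At $\rf$, and
symmetrically at $\lf$,
\begin{equation}\label{expansion}
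\beta^*H\sim\sum_{\gamma\in E}\Bigl(\sum_{j=0}^\infty s^{\gamma+2j}a_{\gamma,j}
+\sum_{j=0}^\infty s^{\gamma+2+j}a'_{\gamma,j}\Bigr),\qquad s\to 0 .
\end{equation}
The $a_{\gamma,j}$ are independent of $s$, have order $-m$ at $\ff$, and lie in
the range of $\Pi_\gamma$. The $a'_{\gamma,j}$ have order $-m+1$ at $\ff$. They
are polynomials in $\log s$, and they are independent of $s$ if no two elements
of $E$ differ by an integer $\geq 2$.
\end{thm}

\section{Asymptotics of the heat kernel}\label{proof}

Let $G=\rho^{-2}g$ be the rescaled metric, $\mu$ its volume density and
$P=\rho^2\DF$ its Laplacian. For $k\in\N_0$ let $K_k$ be the kernel of
$P^ke^{-P^2}$ with respect to $\mu$. Then
\[
K_0=\rho^mH,\qquad PK_k=K_{k+1}.
\]
These kernels are symmetric. By the spectral theorem and interior elliptic
regularity they are smooth for $\rho>0$ and $p,\tp\in M$, and
$K_k(\cdot,\tp)\in\cH^1$. In this section all norms refer to $G$.

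\subsection{The basic estimate}

Let $\rho$ be a smooth positive function on an open set $\Lambda\subset\R^n$ of
parameters. We consider the following data.
\begin{itemize}
\item A finite set $\cW$ of smooth vector fields $W=W'+W''$ on
$\Lambda\times\wM$. Here $W'$ is a constant field on $\Lambda$, and $W''$ is a
parameter dependent field on $\wM$ tangent to the boundary. Let
$\cV\subset\cW$ consist of the fields with $W'=0$.
\item A continuous weight $w\geq 1$ on $\Lambda\times M$ with
$w(p)\leq w(q)+d_G(p,q)$.
\end{itemize}
The flow of $W$ maps slices $\{\mathrm{pt}\}\times M$ to slices, so the Lie
derivative $\Lie_W$ acts on parameter dependent tensors on $M$. On kernels $W$
acts as $\widehat W=W'+W''_p+W''_{\tp}$. We write $\Lie^\alpha$ and
$\widehat W^\alpha$ for words of length $|\alpha|$ in these operators, and
$V^\alpha$ for words in the elements of $\cV$. Let $U_p$ be the unit ball of
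$G$ around $p$, and let $\kappa(p)\in(0,\infty]$ be such that
\begin{equation}\label{sobolev}
|v(p)|\leq\kappa(p)\sum_{|\alpha|\leq m}\|V^\alpha v\|_{L^2(U_p)},
\qquad v\in C^\infty(M).
\end{equation}
Constants $C,N$ may depend on $k$ and on the words, but not on the parameters
or on points of $M$.

\begin{lemma}\label{basic}
Suppose that
\begin{equation}\label{hyp}
|\Lie^\alpha G|\leq Cw^N\ \text{ for all }\alpha,\qquad
|V|\leq Cw^N\ \text{ for all }V\in\cV .
\end{equation}
Then for all $k$ and all words
\[
\bigl|V_p^\alpha V_{\tp}^{\alpha'}\widehat W^{\alpha''}K_k(p,\tp)\bigr|
\leq C\,\kappa(p)\,\kappa(\tp)\,w(\tp)^N e^{-d_G(p,\tp)/20}.
\]
\end{lemma}

\begin{proof}
We regard the dual $\cH^{-1}$ of $\cH^1$ as a space of densities, and write
$L^2$ for square integrable functions or densities. Call a family of operators
$A$ between two of these spaces \emph{tame} if, whenever
$-\frac1{10}\leq\theta'<\theta\leq\frac1{10}$, there are $C,N$ with
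\[
\|e^{\theta'\delta}Ae^{-\theta\delta}\|\leq Cw(q)^N
\quad\text{for all }q\in M,\text{ where }\delta=d_G(\cdot,q).
\]
Sums, products and transposes of tame families are tame. Since
$w^Ne^{(\theta'-\theta)\delta}\leq Cw(q)^N$, the hypothesis shows that each
$V:\cH^1\to L^2$ is tame, as is multiplication by $\Lie^\alpha(\mu^{\pm1})$ on
$L^2$.
\medskip

\emph{Step 1: the resolvent.} Define
$T_\lambda=\mu(P-\lambda):\cH^1\to\cH^{-1}$ by
\begin{equation}\label{form}
\langle T_\lambda v,v'\rangle=\int_M\bigl(G^{-1}(dv,dv')-\lambda vv'\bigr)\mu,
\end{equation}
for $\lambda$ on the contour $\Gamma=-1+e^{\pm i\pi/6}[0,\infty)$. There
\[
|\langle T_\lambda v,\bar v\rangle|
=\bigl|\,\|v\|_1^2-(\lambda+1)\|v\|^2\bigr|\geq\tfrac12\|v\|_1^2 .
\]
As $|d\delta|\leq1$, conjugation by $e^{\theta\delta}$ changes $T_\lambda$ by an
operator of norm at most $2|\theta|+\theta^2\leq\frac14$. By Lax--Milgram,
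$\|e^{\theta\delta}T_\lambda^{-1}e^{-\theta\delta}\|\leq4$. So
$T_\lambda^{-1}:\cH^{-1}\to\cH^1$ is tame, uniformly in $\lambda$.
\medskip

\emph{Step 2: Lie derivatives.} Let $\Phi_\tau$ be the flow of $W\in\cW$. For a
family of operators put
$\Lie_WA=\frac{d}{d\tau}\big|_{\tau=0}\Phi_\tau^*A\Phi_{-\tau}^*$. At a fixed
parameter, \eqref{hyp} and Gronwall's inequality show that the metrics
$\Phi_\tau^*G$ are uniformly equivalent for small $\tau$, and smooth in $\tau$
in the supremum norm. Hence $\Phi^*_\tau$ preserves our spaces, and the
derivatives $\Lie^\alpha T_\lambda$ exist in operator norm. They are obtained by
applying $\Lie^\alpha$ to the coefficients $G^{-1}\mu$ and $\mu$ in
\eqref{form}. By \eqref{hyp} they are tame from $\cH^1$ to $\cH^{-1}$, with
constants $O(1+|\lambda|)$. Iterating
\[
\Lie_W(T_\lambda^{-1})=-T_\lambda^{-1}(\Lie_WT_\lambda)T_\lambda^{-1},
\]
we find that every $\Lie^\alpha(T_\lambda^{-1})$ is tame, with constants
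polynomial in $|\lambda|$.

Let $\mathcal S$ be the set of operators $P^ke^{-aP^2}$ with $k\in\N_0$ and
$a>0$. With the appropriate orientation of $\Gamma$,
\[
P^ke^{-aP^2}=\frac1{2\pi i}\int_\Gamma
\lambda^ke^{-a\lambda^2}\,T_\lambda^{-1}\mu\;d\lambda ,
\]
and $e^{-a\lambda^2}$ decays rapidly on $\Gamma$. Thus
$\Lie^\alpha S:L^2\to\cH^1$ is tame for all $S\in\mathcal S$.
\medskip

\emph{Step 3: derivatives in one variable.} We claim that
$V^\alpha\Lie^{\alpha'}S$ is tame on $L^2$ for all $S\in\mathcal S$. For
$|\alpha|\leq1$ this follows from Step 2. In general, factor $S=S'S''$ with
$S',S''\in\mathcal S$. By the Leibniz rule, $\Lie^{\alpha'}S$ is a sum of
products $A'A''$ of Lie derivatives of $S'$ and $S''$. Differentiating along
the flow of $V\in\cV$ gives
\begin{equation}\label{commute}
VA'v=A'Vv+(\Lie_VA')v\qquad\text{if }v,Vv\in L^2 .
\end{equation}
Use this to move all letters of $V^\alpha$, except the leftmost, through $A'$.
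The result is a sum of terms
$(V\Lie^{\alpha_1}S')(V^{\alpha_2}\Lie^{\alpha_3}S'')$ with
$|\alpha_2|<|\alpha|$, so the claim follows by induction.
\medskip

\emph{Step 4: pointwise bounds.} Factor $P^ke^{-P^2}=S'S''$. The function
$K_k$ is the Schwartz kernel of $S'S''\mu^{-1}=S'\mu^{-1}(S'')^{\mathsf T}$,
which maps densities to functions. Consequently
$J=V_p^\alpha V_{\tp}^{\alpha'}\widehat W^{\alpha''}K_k$ is the kernel of a sum
of operators
\[
(V^\alpha\Lie^{\alpha_1}S')\,(\Lie^{\alpha_2}\mu^{-1})\,
(V^{\alpha'}\Lie^{\alpha_3}S'')^{\mathsf T},
\]
and this sum is tame on $L^2$. Take $q=\tp$, $\theta=\frac1{10}$ and
$\theta'=\frac1{20}$. Then its norm from $L^2(U_{\tp})$ to $L^2(U_p)$ is at most
$\varepsilon=Cw(\tp)^Ne^{-d_G(p,\tp)/20}$. The same holds after up to $m$
further derivatives from $\cV$ in each variable. Applying \eqref{sobolev} at
$p$ and using duality, we get
$\|V^{\alpha_4}J(p,\cdot)\|_{L^2(U_{\tp})}\leq C\kappa(p)\varepsilon$ for
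$|\alpha_4|\leq m$. Now apply \eqref{sobolev} at $\tp$.
\end{proof}

\subsection{The front face and the temporal faces}

\begin{prop}\label{conormal}
Let $L$ be a product of smooth vector fields on $\Mh$ which are tangent to
$\rf$ and $\lf$. Then, for bounded $t$,
\[
L\beta^*K_k=O\bigl(\rho_\tf^\infty\,(\rho_\rf\rho_\lf)^{-(f+1)/2}\bigr).
\]
\end{prop}

The vector fields may be transversal to $\ff$ and $\td$. So the proposition
says in particular that $\beta^*K_k$ is smooth up to these two faces.

\begin{proof}
In each of the charts (a)--(d) we apply Lemma \ref{basic} to the coordinate
vector fields, extended to $\wM$ by cutoff functions. The cutoffs act only where
the weight is large enough to pay for them.

Call a smooth vector field on $\wM$ \emph{fibred} if it is tangent to
$\partial M$ and projects there to a vector field on $B$. The span of
$dx,dy,x\,dz$ consists of the smooth one-forms which restrict to zero on the
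boundary fibres. It is therefore preserved by Lie derivatives along fibred
fields. Hence
\begin{equation}\label{fibred}
\text{iterated Lie derivatives of $g$ along fibred fields are $g$-bounded,}
\end{equation}
uniformly if the fields range over a bounded set in $C^\infty$.
\medskip

\emph{Chart} (a). The parameter is $\rho$, and $w=1+1/\rho$. Let $\cW$ consist
of $\partial_\rho$ and finitely many fibred fields which span all vector fields
tangent to the boundary. Then \eqref{hyp} follows from \eqref{fibred}. The
Sobolev inequality on a cube of side $c\rho$, in the coordinates
$(\log x,y,z)$ or in interior coordinates, gives $\kappa\leq Cx^{-(f+1)/2}$.
\medskip

\emph{Chart} (b). Trivialize $\phi$ over a coordinate patch of $B$. The
parameters are $\rho$ and a point $y_0$ of a smaller patch, and
$w=1+d_G(\cdot,\phi^{-1}(y_0))$. Let $\chi(x,y)$ be a cutoff function which is
one on a fixed neighborhood of all the boundary fibres $\phi^{-1}(y_0)$. Let
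the fields $Z_i$ span $TF$, and put $R=x\partial_x+(y-y_0)\cdot\partial_y$. We
take
\[
\cW=\{\partial_\rho+\rho^{-1}\chi R,\quad \partial_{y_0}+\chi\partial_y,\quad
\chi x\partial_x,\quad \rho\chi\partial_y,\quad \chi Z_i\}.
\]
Where $\chi=1$, pass to the coordinates $\xi=x/\rho$, $u=(y-y_0)/\rho$. The
fields become $\partial_\rho,\partial_{y_0},\xi\partial_\xi,\partial_u,Z_i$. In
the coframe $d\xi,du,\xi\,dz$ the coefficients of $G$ have the form
\begin{equation}\label{coeff}
a(\rho\xi,\ y_0+\rho u,\ z),\qquad a\text{ smooth}.
\end{equation}
Their derivatives, and the lengths $|V|$, grow at most polynomially in
$1+\xi+|u|$, which is comparable to $w$. Everywhere else $w\geq c/\rho$, and by
\eqref{fibred} each derivative costs at most a power of $1/\rho$. This proves
\eqref{hyp}. A cube of side $c/(1+\xi)$ in $(\log\xi,u,z)$ gives
$\kappa\leq Cw^{m/2}\xi^{-(f+1)/2}$ near $\phi^{-1}(y_0)$. We use the lemma at
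the points with $\wy=y_0$.
\medskip

\emph{Chart} (c). This is the previous case with $x,z$ absent and $m$ interior
coordinates in the role of $y$. Here $\kappa\leq C$ near $y_0$.
\medskip

\emph{Chart} (d). The parameters are $\eta\in(0,1)$ and a point
$p_0=(x_0,y_0,z_0)$ with $x_0$ small. Put $\rho=\eta x_0$,
$w=1+d_G(\cdot,p_0)$ and
\[
x'=x/x_0,\qquad y'=(y-y_0)/x_0,\qquad \omega=\eta^{-1}(x'-1,\ y',\ z-z_0).
\]
Let $\chi'$ be a fixed cutoff function of $\eta\omega$, with small support and
equal to one near zero. With $\chi$ and $R$ as before, we take
\[
\cW=\{\partial_{x_0}+x_0^{-1}\chi R,\quad \partial_{y_0}+\chi\partial_y,\quad
\partial_{z_0}+\chi'\partial_z,\quad
\partial_\eta+\eta^{-1}\chi'\,\omega\cdot\partial_\omega,\quad
\chi'\partial_\omega\}.
\]
The fields $\chi'\partial_\omega$ have bounded length. We estimate
$\Lie^\alpha G$ in three regions.
\begin{itemize}
\item Where $\chi'=1$, these are the coordinate fields of $(\eta,p_0,\omega)$.
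The coefficients of $G$ in the coframe $d\omega$ are smooth functions of
$(p_0,\eta\omega)$, and form a positive definite matrix, up to $x_0=0$. Their
derivatives grow polynomially in $1+|\omega|$, which is comparable to $w$.
\item In the rest of $\{\chi=1\}$ we have $w\geq c\eta^{-1}(1+x'+|y'|)$. In the
coordinates $(x',y',z)$ the metric $\eta^2G$ has the form \eqref{coeff}, with
$x_0$ in place of $\rho$. The first two fields become $\partial_{x_0}$ and
$\partial_{y_0}$. The spatial parts of the others are powers of $\eta$ times
smooth fields supported in a fixed compact subset of $\{x'>0\}$. So
$|\Lie^\alpha G|$ grows polynomially in $\eta^{-1},x',|y'|$.
\item Elsewhere $w\geq c/(\eta x_0)$, and \eqref{fibred} applies.
\end{itemize}
Thus \eqref{hyp} holds. A cube of fixed size in $\omega$ gives $\kappa\leq C$
for small $|\eta\omega|$. We use the lemma at the points with $\tp=p_0$.
\medskip

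\emph{Conclusion.} In all four charts
\[
w(p)+w(\tp)+\rho_\tf^{-1}\leq C\bigl(1+d_G(p,\tp)\bigr).
\]
In (a) this holds because $\rho+d_g(p,\tp)\geq c$. In (c) and (d), $d_G(p,\tp)$
is comparable to $|\omega|$. In (b), staying away from $\td$ implies
$\wx\leq C(\rho+d_g(p,\tp))$. Since $x$ and $y$ are Lipschitz for $g$, this
gives $|\omega|\leq C(1+d_G(p,\tp))$.

The exponential in Lemma \ref{basic} therefore absorbs all powers of $w$ and
$\rho_\tf^{-1}$. This proves the asserted bound for the coordinate fields of
each chart, taken tangent to $\rf$ and $\lf$. Every smooth vector field tangent
to $\rf$ and $\lf$ is a combination of these with coefficients in
$\rho_\tf^{-N}C^\infty(\Mh)$, so the proposition follows.
\end{proof}

\subsection{The side faces}

\begin{proof}[Proof of Theorem \ref{main}]
Since $H=\rho^{-m}K_0$, it remains to expand $K_0$ at the side faces. We treat
all $K_k$ at once and omit $\beta^*$. Near $\rf$, which does not meet $\td$, the
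heat space is locally a product $[0,\epsilon)_s\times F\times\Omega$. The
coordinates on $\Omega$ are functions of $(\rho,y,\tp)$. We have
$x\partial_x=s\partial_s$, and $r\partial_y$ lifts to a smooth vector field
tangent to the boundary. By \eqref{laplace}, the relation $PK_k=K_{k+1}$ reads
\begin{equation}\label{ode}
I_y(s\partial_s)K_k=s^2\bigl((r/\rho)^2K_{k+1}-r^2QK_k\bigr).
\end{equation}
Here $r^2Q$ is a smooth combination of products of vector fields tangent to the
boundary. The factor $(r/\rho)^2$ is a smooth multiple of $\rho_\tf^{-2}$, and
so preserves infinite order vanishing at $\tf$.
\medskip

\emph{Existence of the expansion.} Let $\mathcal B$ be the Fr\'echet space of
functions on $F\times\Omega$ which locally satisfy the bounds of Proposition
\ref{conormal}, without the factor involving $\rho_\rf$. Say that a
$\mathcal B$-valued function of $s$ is \emph{expanded to order} $a$ if it is a
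finite sum of terms $s^\nu(\log s)^lc$ with $c\in\mathcal B$, plus a remainder
which is $O(s^a)$ with all its $s\partial_s$-derivatives. By the proposition,
all $K_k$ are expanded to order $-(f+1)/2$.

Suppose they are all expanded to order $a$. Then the right side of \eqref{ode}
is expanded to order $a+2$. Cut $K_k$ off to small $s$ and take the Mellin
transform $\int_0^\infty s^{-\zeta}(\cdot)\,ds/s$. The right side becomes
meromorphic in $\operatorname{Re}\zeta<a+2$, with rapid decay in vertical
strips. The resolvent $I_y(\zeta)^{-1}$ acts meromorphically on $\mathcal B$,
with polynomial bounds in vertical strips for large
$|\operatorname{Im}\zeta|$. Its poles $\gamma$ and $1-f-\gamma$, $\gamma\in E$,
do not depend on $y$, by (ii). Shifting the contour in the inversion formula
shows that all $K_k$ are expanded to order $a+1$. By induction they have full
expansions. The possible exponents and powers of $\log s$ do not depend on $k$.

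By symmetry there are also expansions at $\lf$, whose coefficients and
remainders obey the bounds of the proposition at $\rf$. We may therefore repeat
the argument with $\mathcal B$ replaced by the Fr\'echet space of its elements
that have such an expansion at $\lf$. This yields the product type expansion at
$\rf\cap\lf$. Hence every $K_k$ is polyhomogeneous.
\medskip

\emph{The exponents.} Let $c^k_\nu$ be the term of exponent $\nu$ in $K_k$, that
is, $s^\nu$ times a polynomial in $\log s$. By \eqref{ode},
$I_y(s\partial_s)c^k_\nu$ is a linear expression in the terms of exponents
$\nu-2,\nu-3,\dots$ of $K_k$ and $K_{k+1}$. The terms annihilated by
$I_y(s\partial_s)$ are spanned by
\[
s^\gamma\psi\quad\text{and}\quad s^{1-f-\gamma}\psi,\qquad
\gamma\in E,\quad \psi=\Pi_\gamma\psi,
\]
where the second is replaced by $\psi\log s$ if $f=1$ and $\gamma=0$. The terms
with the least exponent occurring in any $K_k$ are of this kind. Those of the
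second type are excluded there: their $x$-derivative is not in $L^2(x^fdx)$,
whereas $K_k(\cdot,\tp)\in\cH^1$. So all exponents are non-negative, and $c_0^k$
is free of logarithms and lies in the range of $\Pi_0$.

Put $E'=E+2+\N_0$. Induction on $\nu$ now shows that all exponents lie in
$E\cup E'$, and that
\begin{equation}\label{pure}
c^k_\nu=s^\nu\psi\ \text{ with }\ \psi=\Pi_\nu\psi,
\qquad\text{if }\nu\in E\setminus E'.
\end{equation}
For $\nu\geq0$ outside $E$ the operator $I_y(\nu)$ is invertible, so no new
logarithm arises at such an exponent. Hence there are no logarithms at all if
$E\cap E'=\emptyset$.
\medskip

\emph{The coefficients at the front face.} On $\ff$ we have $y=\wy$, and
$r^2Q'$ vanishes there as an operator, because its terms contain at most one
factor $\partial_y$. So $r^2Q$ has the same restriction to $\ff$ as
$-r^2\sum(g^B)^{ij}(\wy)\partial_{y_i}\partial_{y_j}$, which commutes with
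$s\partial_s$ and with the projections $\Pi_\gamma$ at $\wy$. For each
$\gamma\in E$, the functions $\Pi_\gamma K_k|_\ff$ therefore satisfy
\eqref{ode} by themselves, and the recursion links $\nu$ only to $\nu-2$. On the
range of $\Pi_\gamma$, the only non-negative zero of $I_y(\nu)$ is
$\nu=\gamma$. It follows that $\Pi_\gamma K_k|_\ff$ has only the exponents
$\gamma+2j$, and no logarithms.

Define $\rho^ma_{\gamma,j}$ by applying $\Pi_\gamma$ to the coefficient of
$s^{\gamma+2j}(\log s)^0$ in $K_0$. Subtract
$\sum s^{\gamma+2j}\rho^ma_{\gamma,j}$ from the expansion of $K_0$. By
\eqref{pure} the remaining terms have exponents in $E'$, and by the last
paragraph they vanish at $\ff$. Multiplication by $\rho^{-m}$ gives
\eqref{expansion}.
\end{proof}

The logarithms cannot be omitted from the theorem, even for admissible metrics.

\begin{example}\label{logs}
Consider a surface with one conical point, $F=\R/\pi\mathbb{Z}$ and
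\[
g=(1+x^2\cos4z)(dx^2+x^2dz^2)\quad\text{near }x=0 .
\]
Then $\lambda_0=4>f$ and $E=2\N_0$. A neighborhood of the tip is doubly covered
by a Euclidean disc, in which a point has capacity zero. So the spectrum is
discrete, constants lie in the domain of $\DF$, and elements of the domain lift
to $H^2_{\mathrm{loc}}$. In particular, evaluation at the tip is continuous on
the domain. Expand a function in $C_0^\infty(M)$ of non-zero mean in
eigenfunctions and evaluate at the tip. This shows that some eigenfunction $v$,
with eigenvalue $\lambda>0$, does not vanish there.

If $H$ had no logarithms at $\rf$, then $v=e^{t\lambda^2}e^{-t\DF^2}v$ would
have an expansion $\sum_{j\geq0}x^jv_j(z)$, with $v_0$ a non-zero constant and
\[
-v_j''-j^2v_j=\lambda\,(v_{j-2}+v_{j-4}\cos4z).
\]
Integrate against $\cos4z$. For $j=2$ we find $v_2\perp\cos4z$. For $j=4$ we
then find $0=\lambda v_0\pi/2$, a contradiction.
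\end{example}

\section{Mapping properties of the heat operator}

In the last two sections $g$ is admissible, $F$ is connected and $0<t\leq1$. The
passage from kernel asymptotics to semi-linear equations follows the scheme of
\cite{BDV} and \cite{Ver}.

Let $\Cie^0$ be the space of continuous functions on $\wM$ which are constant on
the boundary fibres. Fix a finite set of generators of the edge vector fields,
each of the form $\chi x\partial_x$, $\chi x\partial_y$ or $\chi Z_i$ with a
cutoff $\chi(x,y)$, or supported in $M$. With $V,V'$ ranging over this set, put
\[
\cD_0=\{\Delta\},\qquad \cD'=\{\Delta,V,VV'\},\qquad
\cD=\{\Delta,V,x^{-1}V,x^{-1}VV'\}.
\]
Let $\Cie^{2k}(M,\cD)$ consist of the $v\in\Cie^0$ whose distributional
derivatives $X\Delta^jv$, for $X\in\cD$ and $j<k$, lie in $\Cie^0$. Its norm is
the sum of the supremum norms. The same definition applies to $\cD_0$ and
$\cD'$.

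\begin{cor}\label{mapping}
The operator $e^{-t\DF^2}:\Cie^{2k}(M,\cD_0)\to\Cie^{2k+2}(M,\cD)$ has norm at
most $Ct^{-1/2}$. The exponent cannot be improved.
\end{cor}

\begin{proof}
Since $\lambda_0>f$, all non-zero exponents at $\rf$ exceed one. The terms of
exponent zero in $K_0$ and $K_1$ are independent of $x$ and $z$. So for
$X\in\cD$ the kernel $XH$ is continuous up to $x=0$ and constant on the fibres
there. Edge vector fields lift to $\rho_\td^{-1}$ times vector fields tangent
to the boundary, $x$ is comparable to $\rho_\ff\rho_\rf$, and
$\Delta K_0=\rho^{-2}K_1$. As $1+d_g/\rho\leq C\rho_\tf^{-1}$, we obtain for
every $N$
\[
|XH(t,p,\tp)|\leq C_N\,\rho^{-m-2}\bigl(1+d_g(p,\tp)/\rho\bigr)^{-N}.
\]
A ball of radius $R$ has volume at most $CR^m$. Integration in $\tp$ thus gives
the bound $C\rho^{-2}=Ct^{-1/2}$, which is the case $k=0$.

Since $f\geq1$, there are $\chi_n\in C^\infty_0(M)$ with $0\leq\chi_n\leq1$,
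$\chi_n\to1$ and $\|d\chi_n\|\to0$. If $v$ is real and $v,\Delta v$ are bounded,
the identity
\[
\|d(\chi_nv)\|^2=\int\chi_n^2\,v\,\Delta v+\int v^2|d\chi_n|^2
\]
shows that $v\in\cH^1$, so $v$ lies in the domain of $\DF$. Hence $\Delta^j$
commutes with the heat operator on $\Cie^{2k}(M,\cD_0)$ for $j\leq k$, and the
general case follows. For sharpness, apply the operator at time
$t=\lambda^{-2}$ to eigenfunctions with eigenvalues $\lambda\to\infty$.
\end{proof}

\section{Short time existence for semi-linear equations}

\begin{cor}
Let $\mathcal N:\Cie^{2k+2}(M,\cD')\to\Cie^{2k}(M,\cD')$ be locally Lipschitz
and let $v_0\in\Cie^{2k+2}(M,\cD')$. For some $T>0$ the problem
\[
\partial_tv+\Delta^2v=\mathcal N(v),\qquad v(0)=v_0,
\]
has a unique mild solution $v\in C([0,T],\Cie^{2k+2}(M,\cD'))$. For $t>0$ it
takes values in $\Cie^{2k+2}(M,\cD)$.
\end{cor}

\begin{proof}
We first show that $S=e^{-t\DF^2}$ is strongly continuous on
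$\Cie^{2k+2}(M,\cD')$. For an edge vector field $V$, the field $V_p+V_{\tp}$ is
tangent to both blown-up submanifolds, so its lift is smooth and tangent to the
boundary of $\Mh$. By Theorem \ref{main}, the Lie derivatives $\Lie^\alpha S$
along edge vector fields thus have kernels bounded by
$C_N\rho^{-m}(1+d_g/\rho)^{-N}$. Moreover $S1=1$, and hence
$(\Lie^\alpha S)1=0$ for $|\alpha|\geq1$. Each $v\in\Cie^0$ is uniformly
continuous for $d_g$. It follows that, uniformly as $t\to0$, $Sv\to v$ and
$(\Lie^\alpha S)v\to0$ for $|\alpha|\geq1$. Since $S$ commutes with $\Delta$,
strong continuity now follows from \eqref{commute}.

The bound $t^{-1/2}$ of Corollary \ref{mapping} is integrable. So for small $T$
the map
\[
v\mapsto e^{-t\DF^2}v_0+\int_0^te^{-(t-\tau)\DF^2}\mathcal N(v(\tau))\,d\tau
\]
is a contraction on a small ball around $v_0$ in
$C([0,T],\Cie^{2k+2}(M,\cD'))$. Its fixed point is the mild solution, and
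Corollary \ref{mapping} gives the last assertion.
\end{proof}

We do not address the further assertions of \cite{Ver} on non-linear equations,
namely continuity at $t=0$ in the norm defined by $\cD$, interior smoothness,
and the application to the Cahn--Hilliard equation.

\end{document}
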